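\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=90pt]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}
\newcommand{\bB}{\mathbf B}\newcommand{\id}{\mathrm{Id}}
\newcommand{\htop}{h_{\mathrm{top}}}\newcommand{\tA}{\tilde A}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}
\begin{document}
\title[Bounded orbits of linear cocycles]{Bounded Orbits of Linear Cocycles:\\ H\"older Density and Exact Entropy}
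\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\mathrm{SL}(d,\R)$ cocycles without dominated splitting over a transitive subshift of finite type of positive entropy. They contain an explicit $\cC^0$-open and dense subset in which, for every $\alpha>0$, stable existence of bounded orbits with positive entropy is a $\cC^\alpha$-open and \emph{dense} property. For the cocycles obtained, the entropy of the bounded orbits equals that of the whole set of points with zero Lyapunov exponents. After a $\cC^0$-small perturbation, it is stably as close as we wish to the entropy of the base. This strengthens a theorem of Nassiri, Rajabzadeh and Reshadat and answers one of their questions for typical cocycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sigma\colon\Sigma\to\Sigma$ be a transitive subshift of finite type (SFT) with positive entropy, let $d\ge2$, and put $G=\mathrm{SL}(d,\R)$. A continuous map $A\colon\Sigma\to G$ generates a linear cocycle, with iterates
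\[
A_n(x)=A(\sigma^{n-1}x)\cdots A(x),\qquad A_{-n}(x)=A_n(\sigma^{-n}x)^{-1}.
\]
A \emph{dominated splitting} is a continuous invariant decomposition $\R^d=E(x)\oplus F(x)$ into non-zero subbundles such that, for some $N$, the map $A_N(x)$ expands every unit vector of $E(x)$ at least twice as much as every unit vector of $F(x)$. Domination forces exponential growth along all orbits. At the other extreme lies the compact set $\bB(A,\kappa)$, the largest invariant set on which $\|A_n(x)^{\pm1}\|\le\kappa$ for all $n\in\Z$.

Bochi and Rams \cite[Theorem 3]{BR} proved that an open and dense set of one-step $\mathrm{SL}(2,\R)$ cocycles are either dominated or have bounded orbits of positive entropy; see \cite{BBD} for a non-linear relative. In arbitrary dimension, Nassiri, Rajabzadeh and Reshadat \cite{NRR1} used a covering condition to produce H\"older-stable bounded orbits. They then proved \cite[Theorem A]{NRR2} that every non-dominated cocycle is $\cC^0$-approximated by $\cC^\alpha$-open sets on which
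\begin{equation}\label{eq:NRR}
\gamma\le\htop(\bB(\tA,\kappa))\le\gamma'
\end{equation}
for some $\kappa$ and some $0<\gamma\le\gamma'<\htop(\Sigma)$. For $d\ge3$ these sets cannot be taken $\cC^0$-open, by a theorem of Bochi \cite{Bo}.

That result does not say how large the union of the open sets is in the H\"older topology, nor how large $\gamma$ can be. We address both points. The natural ceiling for $\gamma$ is
\[
h_0(A):=\htop(Z(A)),\qquad Z(A):=\Big\{x:\lim_{n\to+\infty}\tfrac1n\log\|A_n(x)\|=0\Big\},
\]
where the entropy of a non-compact set is Bowen's.

Following Gourmelon \cite{Go}, call a periodic point \emph{$j$-elliptic} if the eigenvalues $\lambda_1,\dots,\lambda_d$ of its return matrix, listed by non-increasing modulus, are such that $\lambda_j,\lambda_{j+1}$ are non-real and conjugate and no other eigenvalue has their modulus. Let $\cE$ be the set of continuous cocycles having a $j$-elliptic point for each $j=1,\dots,d-1$.

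\begin{main}\label{thm:A}
The set $\cE$ is $\cC^0$-open, and its $\cC^0$-closure is the set of non-dominated cocycles. For every $\alpha>0$ there is a $\cC^\alpha$-open set $\cO\subset\cE\cap\cC^\alpha$ with the following properties.
\begin{enumerate}
\item[(i)] $\cO$ is $\cC^\alpha$-dense in $\cE\cap\cC^\alpha$. If $d=2$, it is $\cC^\alpha$-dense among all non-dominated $\alpha$-H\"older cocycles.
\item[(ii)] If $A\in\cO$, then $h_0(A)>0$. For every $\gamma<h_0(A)$ there are $\kappa$ and $\gamma'<\htop(\Sigma)$ such that \eqref{eq:NRR} holds on a $\cC^\alpha$-neighbourhood of $A$.
\item[(iii)] For every $\gamma<\htop(\Sigma)$, the set $\{A\in\cO:h_0(A)>\gamma\}$ is $\cC^0$-dense among the non-dominated cocycles.
\end{enumerate}
\end{main}

Some comments are in order. Items (ii) and (iii) give the theorem of \cite{NRR2} with \emph{any prescribed} $\gamma<\htop(\Sigma)$. The threshold in (ii) is sharp, since $\bB(A,\kappa)\subset Z(A)$. Item (i) replaces $\cC^0$-approximation by $\cC^\alpha$-approximation throughout $\cE$, and for $d=2$ it gives a complete dichotomy in the H\"older topology. No fiber-bunching is assumed. For $d\ge3$ we do not prove $\cC^\alpha$-density among all non-dominated cocycles; Section \ref{sec:questions} reduces this to a conjecture of Gourmelon.

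The proof goes through a variant of the covering condition that we call \emph{steerability} (Definition \ref{def:steer}). It asks for finitely many words with which any large matrix product can be made smaller. It is $\cC^\alpha$-open, and $\cO$ is the set of steerable cocycles in $\cE$.

\begin{main}\label{thm:B}
Every $\alpha$-H\"older cocycle in $\cE$ is a $\cC^\alpha$-limit of steerable cocycles.
\end{main}

The idea of combining complex eigenvalues at different periodic orbits is due to Bonatti, D\'iaz and Pujals \cite{BDP}. Their argument perturbs the matrices along a long orbit independently, which is not a H\"older-small operation. We instead tune $d-1$ angles, and use the Poincar\'e--Miranda theorem to annihilate the traces of all intermediate exterior powers at once. Turning a small change of angle into a large one by a long passage near a periodic orbit goes back to \cite{BoV}; see also \cite{Go}.

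The second ingredient computes the entropy. For an ergodic measure $\mu$, let $\lambda(A,\mu)$ be the difference between its largest and smallest Lyapunov exponents.

\begin{main}\label{thm:C}
Let $A$ be steerable. Then
\begin{equation}\label{eq:VP}
\sup_\kappa\htop(\bB(A,\kappa))=\sup\{h(\mu):\mu\text{ ergodic},\ \lambda(A,\mu)=0\}=h_0(A),
\end{equation}
and $A$ satisfies the conclusions of Theorem \ref{thm:A}(ii). Moreover, there is a constant $C$ such that every ergodic $\mu$ satisfies
\begin{equation}\label{eq:quant}
h_0(A)\ge\frac{h(\mu)}{1+C\lambda(A,\mu)}.
\end{equation}
\end{main}

Equality of the outer terms in \eqref{eq:VP} is what \cite[Question 7.1]{NRR2} asks for when $d=2$. The second equality was proved by D\'iaz, Gelfert and Rams \cite{DGR} for an open and dense set of elliptic one-step $\mathrm{SL}(2,\R)$ cocycles. From them we take the idea of cancelling the growth of a word by a tail of proportional length. The inductive construction of bounded orbits follows the scheme of \cite{NRR1,NRR2}, and the upper bound $\gamma'$ is obtained as in \cite{NRR2}.

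\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and lists the results we quote. Section \ref{sec:steer} defines steerability and proves Theorem \ref{thm:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:entropy}, and Theorem \ref{thm:A} in Section \ref{sec:proof}. Section \ref{sec:questions} discusses the limits of the results.

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{Cocycles and matrix estimates}
We assume that $\Sigma\subset\mathcal A^\Z$ is given by a transition matrix, with $\dist(x,y)=2^{-\min\{|i|:x_i\ne y_i\}}$. When a sequence is displayed, a dot precedes its zeroth coordinate. We fix $\alpha>0$ and put $\theta=2^{-\alpha}$. The spaces $\cC^0$ and $\cC^\alpha$ of maps $\Sigma\to G$ carry the topologies of the uniform norm and of the H\"older norm. Locally constant maps lie in $\cC^\alpha$ and are dense in $\cC^0$. The \emph{return matrix} of a periodic point is the product over its least period, unless another period is specified.

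For $g,h\in G$ put
\[
\rho(g)=\log\|g\|+\log\|g^{-1}\|,\qquad\omega(g,h)=\|hg^{-1}-\id\|+\|gh^{-1}-\id\|.
\]
Then $\rho(gh)\le\rho(g)+\rho(h)$, $\rho(g^{-1})=\rho(g)$ and $\|g^{\pm1}\|\le e^{\rho(g)}$. For ergodic $\mu$,
\[
\lambda(A,\mu)=\inf_n\frac1n\int\rho(A_n)\,d\mu,
\]
and $\rho(A_n(x))/n$ converges to this number almost everywhere.

\begin{lemma}\label{lem:tele}
Let $g=g_s\cdots g_1$ and $h=h_s\cdots h_1$ be products in $G$, and let $b\in G$. Then
\begin{align}
\rho(b\,hg^{-1}b^{-1})&\le e^{\rho(b)}\sum_{i=1}^s e^{\rho(g_s\cdots g_{i+1})}\omega(g_i,h_i),\label{eq:left}\\
\rho(g^{-1}h)&\le\sum_{i=1}^s e^{\rho(g_i\cdots g_1)}\omega(g_i,h_i).\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
Since $\log(1+t)\le t$, we have $\rho(c\,h_ig_i^{-1}c^{-1})\le e^{\rho(c)}\omega(g_i,h_i)$ for all $c\in G$. Replacing the factors one at a time writes $hg^{-1}$ as a product of such conjugates with $c=g_s\cdots g_{i+1}$. Likewise $g^{-1}h$ is a product of such conjugates with $c=(g_i\cdots g_1)^{-1}$.
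\end{proof}

Let $z$ be an isolated point of a compact set $Y\subset\Sigma$. To \emph{modify $A$ at $z$ relative to $Y$} is to replace $A$ by $Ab$, for some $b\in G$, on a fixed clopen set $V$ with $V\cap Y=\{z\}$. The new cocycle tends to $A$ in $\cC^\alpha$ as $b\to\id$. In this way the return matrix of a periodic point can be changed to any nearby element of $G$.

\subsection{Quoted results}
We use the following facts.
\begin{enumerate}
\item[(F1)] Bowen's entropy $\htop(Y)$ is monotone and countably stable, and it is the usual entropy on compact invariant sets. It is at most the upper exponential growth rate of $\#\{x_0\dots x_{n-1}:x\in Y\}$. It is at least $h(\mu)$ if $\mu$ is invariant and $\mu(Y)=1$ \cite{Bow}.
\item[(F2)] A proper subshift of $\Sigma$ has smaller entropy \cite[Corollary 4.4.9]{LM}. The entropy lost by forbidding a single word tends to $0$ as its length grows \cite[Theorem 3]{Li}.
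\item[(F3)] A dominated splitting with a fixed $N$ passes to closures and to Hausdorff limits of invariant sets \cite[Appendix B]{BDV}. For $d=2$, domination is equivalent to uniform exponential growth of $\|A_n\|$ \cite{BG}.
\item[(F4)] Given $d$, a bound for the matrices and their inverses, and $\varepsilon>0$, there are $N$ and $n_0$ as follows. A cocycle over a periodic orbit of period greater than $n_0$ either has a dominated splitting with constant $N$, or has an $\varepsilon$-perturbation whose return matrix has real eigenvalues, all of one modulus \cite[Corollary 2.18]{BGV}.
\item[(F5)] Let $\mu$ be an ergodic measure of a homeomorphism of a compact metric space. For a residual set of continuous $G$-cocycles, either all exponents of $\mu$ vanish, or the Oseledets splitting is dominated along almost every orbit \cite[Theorem 5]{BV}.
\end{enumerate}

\section{From Ellipticity to Steering}\label{sec:steer}

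\subsection{Steering systems}
A \emph{marker} is an admissible word $a=a_{-k}\dots a_k$. A \emph{loop} is an admissible word $w=w_{-k}\dots w_{\ell+k}$, with $\ell=\ell(w)\ge1$, that begins and ends with $a$. We write $[a]$ and $[w]$ for the cylinders with these indices, and $A_w(y)=A_{\ell(w)}(y)$ for $y\in[w]$.

\begin{definition}\label{def:steer}
A \emph{steering system} for $A\in\cC^\alpha$ consists of a marker, a finite non-empty set $W$ of loops, and numbers $R,\Gamma>0$ such that:
\begin{enumerate}
\item[(S1)] $\rho(A_w(y))<\Gamma$ and $e^{\rho(A_w(y))}\theta^{\ell(w)}<1/2$ for all $w\in W$ and $y\in[w]$;
\item[(S2)] $\displaystyle\sup_{\rho(g)\ge R}\ \min_{w\in W}\ \max_{y\in[w]}\big(\rho(A_w(y)g)-\rho(g)\big)<-2$;
\item[(S3)] $\sup\theta^{-m}\omega(A_w(x),A_w(y))<e^{-\Gamma}/4$, the supremum being over $w\in W$, $m\ge0$, and $x,y\in[w]$ with $x_i=y_i$ for all $i\le\ell(w)+k+m$.
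\end{enumerate}
We call $A$ \emph{steerable} if it has a steering system.
\end{definition}

These conditions involve only the restriction of $A$ to the clopen set
\[
\Omega=\bigcup_{w\in W}\ \bigcup_{0\le i<\ell(w)}\sigma^i[w].
\]
They persist, with the same data, under $\cC^\alpha$-small perturbations. For (S1) this is clear. For (S2) it follows from $|\rho(\tA_wg)-\rho(A_wg)|\le\rho(\tA_wA_w^{-1})$. For (S3), note that $A\mapsto A_\ell$ is continuous in $\cC^\alpha$ and that $\dist(x,y)\le2^{-m}$.

\subsection{Long passages near a periodic orbit}
The next lemma will be applied to exterior powers normalized by their spectral radius. It needs no bunching, because only forward powers of $M$ have to be bounded.

\begin{lemma}\label{lem:passage}
Let $M$ be an invertible real matrix, diagonalizable over $\mathbb C$, with spectral radius $1$. Let $\Pi$ be the spectral projection for the eigenvalues of modulus $1$. Let $X_i^\pm$, $i\ge0$, be invertible matrices with $\|X_i^\pm-M\|=O(\theta^i)$. Then the limits
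\[
S=\lim_{N\to\infty}\Pi M^{-N}X^+_{N-1}\cdots X^+_0,\qquad U=\lim_{N\to\infty}X_0^-\cdots X^-_{N-1}M^{-N}\Pi
\]
exist, and $US\ne0$.

Suppose also that, for $n$ in an infinite set of integers, matrices $M_n$ and $X_{n,0},\dots,X_{n,n-1}$ satisfy:
\begin{itemize}
\item $M_n\to M$, $\sup_{n,\,i\ge0}\|M_n^i\|<\infty$, and $M_n^n\to Q$, where $Q=Q\Pi$ commutes with $M$;
\item $\|X_{n,i}-M_n\|\le c\,\theta^{\min(i,n-1-i)}$ for a constant $c$;
\item $X_{n,i}\to X_i^+$ and $X_{n,n-1-i}\to X_i^-$ for each fixed $i$.
\end{itemize}
Then products of consecutive $X_{n,i}$ are uniformly bounded, and $X_{n,n-1}\cdots X_{n,0}\to UQS$.
\end{lemma}

\begin{proof}
If the non-negative powers of a matrix $M'$ have norm at most $K$, expanding the product gives
\begin{equation}\label{eq:expand}
\|(M'+E_t)\cdots(M'+E_1)-M'^{\,t}\|\le K\big(e^{K\sum\|E_i\|}-1\big).
\end{equation}
This yields the boundedness assertion. It also shows that $S_N=X^+_{N-1}\cdots X_0^+$ and $U_N=X_0^-\cdots X^-_{N-1}$ are bounded. The matrices $\Pi M^i$, $i\in\Z$, are bounded too. Hence the increments $\Pi M^{-N-1}(X_N^+-M)S_N$ are $O(\theta^N)$, and $S$ exists. The same argument applies to $U$.

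By \eqref{eq:expand},
\[
S=\big(\Pi M^{-N}+\Pi\,O(\theta^N)\big)S_N,\qquad U=U_N\big(M^{-N}\Pi+O(\theta^N)\big).
\]
The matrices $S_N,U_N$ are invertible. Taking $N$ large, we see that $S$ maps onto the range of $\Pi$ and that $U$ is injective on this range. So $US\ne0$.

Finally, fix $N$. By \eqref{eq:expand}, the product over $N\le i<n-N$ equals $M_n^{n-2N}+O(\theta^N)$, and $M_n^{n-2N}\to QM^{-2N}$. Thus every limit point of the full product is within $O(\theta^N)$ of
\[
(U_NM^{-N}\Pi)\,Q\,(\Pi M^{-N}S_N).
\]
Now let $N\to\infty$.
\end{proof}

Call a periodic point $p$ \emph{neutral} if $A_\tau(p)=\id$ for some period $\tau$, not necessarily the least one. Put $P=p_0\dots p_{\tau-1}$. By Lemma \ref{lem:passage} with $M=\id$, the limits
\[
S(y)=\lim_N A_{N\tau}(y),\qquad U(y)=\lim_N A_{N\tau}(\sigma^{-N\tau}y)
\]
exist in $G$ when $y$ agrees with $p$ on the non-negative, respectively negative, coordinates. A \emph{homoclinic point} of $p$ is a non-periodic point $z=\dots PP.vPP\dots$, given with a non-empty word $v$. Its \emph{transition matrix} is
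\[
T(z)=S(\sigma^{|v|}z)\,A_{|v|}(z)\,U(z).
\]

\subsection{Annihilating traces}

\begin{proposition}\label{prop:trace}
Let $A\in\cC^\alpha$. Let $p_1,\dots,p_s$, $s\ge2$, be periodic points in distinct orbits such that, for each $j$, one of them is $j$-elliptic. Let $K$ be a compact invariant set, possibly empty, that avoids these orbits. Each of the following can be achieved by an arbitrarily $\cC^\alpha$-small perturbation that does not change $A$ on $K$.
\begin{enumerate}
\item[(a)] There is a periodic point, outside the orbits of the $p_l$, whose product over some period has characteristic polynomial $t^d+(-1)^d$.
\item[(b)] Given a neutral point $p_0\in K$, there is a homoclinic point $z\notin K$ of $p_0$ such that $T(z)$ has characteristic polynomial $t^d+(-1)^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the parameters.} For $l\ge1$, let $P_l$ be the block of $p_l$ of least period $\tau_l$, and let $g_l$ be the return matrix. Choose disjoint clopen sets $V_l\ni p_l$ that avoid $K$ and all other points of the orbits of $p_1,\dots,p_s$. After a small modification on the $V_l$, each $g_l$ has $d$ distinct eigenvalues.

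For each $j$ choose $l(j)$ such that $p_{l(j)}$ is $j$-elliptic. Let $J_j$ be the real matrix that acts as $\pm\sqrt{-1}$ on the eigenvectors of $g_{l(j)}$ in positions $j,j+1$, and as $0$ on the other eigenvectors. For $\psi\in[0,\pi]^{d-1}$ put
\[
Q_l(\psi)=\exp\sum_{j:\,l(j)=l}\psi_jJ_j\in G.
\]
Let $A^{n,\psi}$ equal $A\,Q_l(\psi/n)$ on $V_l$, and $A$ elsewhere. Then $A^{n,\psi}\to A$ in $\cC^\alpha$, uniformly in $\psi$.

\emph{Step 2: the orbits.} Let $l$ run cyclically through $1,\dots,s$ in case (a), and through $0,\dots,s$ in case (b), where $P_0$ is the block of the neutral point. Choose non-empty words $u_l$ with $P_lu_lP_{l+1}$ admissible, and put
\[
\zeta_l=\dots P_lP_l.u_lP_{l+1}P_{l+1}\dots,\qquad c_l=A_{|u_l|}(\zeta_l).
\]
The $\zeta_l$ are non-periodic, lie outside $K$, and have distinct orbits. Each is isolated in the compact set $Y$ formed by $K$ and the orbits of all the $p_l$ and $\zeta_l$.

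Let $v_n=P_1^nu_1\cdots P_s^nu_s$. In case (a), let $F_n(\psi)$ be the product of $A^{n,\psi}$ over $|v_n|$ steps at the periodic point with block $v_n$. In case (b), let it be the transition matrix, for $A^{n,\psi}$, of
\[
z_n=\dots P_0P_0.u_0v_nP_0P_0\dots.
\]
In both cases $F_n$ is continuous in $\psi$. For large $n$ the orbit passes close to $p_1$ and $p_2$, so it avoids $K$ and the orbits of the $p_l$.

\emph{Step 3: the limit of the traces.} Fix $j\in\{1,\dots,d-1\}$. For $l\ge1$, let $r_l$ be the spectral radius of $\wedge^jg_l$. Put $M_l=r_l^{-1}\wedge^jg_l$, and let $\Pi_l$ be its projection as in Lemma \ref{lem:passage}. By recurrence of torus rotations, there is an infinite set of integers $n$ along which $M_l^n\to\Pi_l$ for all $l$ and $j$. From now on $n$ belongs to this set.

Let $\psi^{(n)}\to\psi$. Apply Lemma \ref{lem:passage} to the run $P_l^n$, taking as factors $r_l^{-1}\wedge^jA^{n,\psi^{(n)}}_{\tau_l}$ evaluated at the beginning of each block. The matrices
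\[
M_l\wedge^jQ_l(\psi^{(n)}/n)
\]
play the role of $M_n$. They are diagonal in a fixed complex basis, with spectral radius $1$, and their $n$-th powers tend to $\Pi_l\wedge^jQ_l(\psi)$. The second hypothesis holds because the H\"older norms are uniformly bounded. The third holds with
\[
X_i^+=r_l^{-1}\wedge^jA_{\tau_l}(\sigma^{|u_{l-1}|+i\tau_l}\zeta_{l-1}),\qquad
X_i^-=r_l^{-1}\wedge^jA_{\tau_l}(\sigma^{-(i+1)\tau_l}\zeta_l).
\]
So the normalized product over the run tends to
\[
B_l(\psi)=U_l\,\Pi_l\wedge^jQ_l(\psi)\,S_l,\qquad\text{with }B_l(0)\ne0.
\]
The product over $u_l$ tends to $c_l$. In case (b), the two infinite products in $T(z_n)$ tend to $U(\zeta_0)$ and $S(\sigma^{|u_s|}\zeta_s)$. Indeed, they converge factor by factor, and their $i$-th factors are $\id+O(\theta^i)$ uniformly. We then put $B_0=\wedge^j\big(U(\zeta_0)S(\sigma^{|u_s|}\zeta_s)\big)\ne0$.

It follows that $(r_1\cdots r_s)^{-n}\tr\wedge^jF_n(\psi)$ converges, uniformly in $\psi$, to
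\[
f_j(\psi)=\tr\Big((\wedge^jc_s)B_s(\psi)\cdots(\wedge^jc_1)B_1(\psi)\,(\wedge^jc_0)B_0\Big),
\]
where $(\wedge^jc_0)B_0$ is omitted in case (a).

\emph{Step 4: non-degeneracy.} Modifying $A$ at the points $\zeta_l$ relative to $Y$ changes the $c_l$ to arbitrary nearby elements of $G$, and leaves all the $B_l$ unchanged. We claim that $f_j(0)$, as a polynomial in the $c_l\in G$, is not identically zero.

The representation $\wedge^j$ of $G$ is absolutely irreducible, so its image spans all matrices by Burnside's theorem. By multilinearity, we may therefore substitute arbitrary matrices for the $\wedge^jc_l$. Choose vectors $x_l$ and covectors $\varphi_l$ with $\varphi_l(B_l(0)x_l)=1$. Substituting $x_{l+1}\otimes\varphi_l$ for $\wedge^jc_l$ gives trace $1$, which proves the claim.

As $G$ is a connected analytic manifold, after a small modification we have $f_j(0)\ne0$ for all $j$.

\emph{Step 5: a common zero.} The range of $\Pi_l$ is spanned, over $\mathbb C$, by the wedges of $j$ eigenvectors of $g_l$ for which the product of eigenvalues has maximal modulus. Suppose $l(i)=l$, and consider the two eigenvectors in positions $i,i+1$. Such a wedge contains neither of them if $j<i$, both if $j>i$, and exactly one if $j=i$.

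Hence $\wedge^j\exp(\psi_iJ_i)$ is the identity on the range of $\Pi_l$ for $i\ne j$, and $\wedge^j\exp(\pi J_j)$ is minus the identity on the range of $\Pi_{l(j)}$. Therefore
\[
f_j=f_j(0)\ \text{ on }\{\psi_j=0\},\qquad f_j=-f_j(0)\ \text{ on }\{\psi_j=\pi\}.
\]
For large $n$, the function $\tr\wedge^jF_n$ thus has constant and opposite signs on these two faces of the cube, for every $j$. The Poincar\'e--Miranda theorem gives $\psi$ with $\tr\wedge^jF_n(\psi)=0$ for $j=1,\dots,d-1$. Since $\det F_n(\psi)=1$, the cocycle $A^{n,\psi}$ is as required.
\end{proof}

\subsection{Construction of a steering system}

\begin{proposition}\label{prop:dense}
Let $A\in\cE\cap\cC^\alpha$, and fix a $j$-elliptic point for each $j$. After an arbitrarily $\cC^\alpha$-small perturbation, there is a neutral point $p$ outside the orbits of these points, with finitely many homoclinic points whose transition matrices generate a dense subsemigroup of $G$.
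\end{proposition}

\begin{proof}
Add one more periodic orbit, if necessary, to have $s\ge2$ in Proposition \ref{prop:trace}. Ellipticity survives the small perturbations below. A matrix with characteristic polynomial $t^d+(-1)^d$ has $2d$-th power $\id$, so part (a) gives a neutral point $p$.

Apply part (b) $d^2-1$ times, letting $K$ consist of the orbit of $p$ and the homoclinic orbits already constructed. We get homoclinic points $z_1,\dots,z_{d^2-1}$ in distinct orbits, with $T_i=T(z_i)$ having that characteristic polynomial. Modifications at the $z_i$, relative to the final set $K$, change the $T_i$ independently to any nearby elements of $G$.

Each $T_i$ has distinct eigenvalues, including a non-real pair. Let $J_i$ be the real matrix acting as $\pm\sqrt{-1}$ on the eigenvectors of this pair, and as $0$ on the others. The Lie algebra $\mathfrak{sl}(d,\R)$ is simple, so by analyticity the matrices $bJ_ib^{-1}$ span it when $b$ ranges over any neighbourhood of $\id$. We can thus choose $b_i$ close to $\id$, one after another, so that the matrices $J_i'=b_iJ_ib_i^{-1}$ form a basis.

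Replace $T_i$ by $b_iT_i\exp(tJ_i)b_i^{-1}$, with $t$ small and $t/\pi$ irrational. Its $2d$-th power is $\exp(2dtJ_i')$, whose positive powers are dense in the circle $\exp(\R J_i')$. The closed semigroup generated by the new matrices contains all these circles. They generate a subgroup containing a neighbourhood of $\id$, hence all of $G$.
\end{proof}

\begin{proposition}\label{prop:system}
Suppose $A\in\cC^\alpha$ has a neutral point $p$ whose transition matrices generate a dense subsemigroup of $G$. Then $A$ has steering systems with marker $p_{-k}\dots p_k$ for arbitrarily large $k$.
\end{proposition}

\begin{proof}
By compactness there is a finite set $\mathcal F$ of products of transition matrices such that every $b\in G$ with $\rho(b)\le4$ satisfies $\rho(Tb^{-1})<1/2$ for some $T\in\mathcal F$. Put $R=4$ and $\Gamma=1+\max_{\mathcal F}\rho$.

Let $n$ be large and $k=n\tau-1$. Write $T\in\mathcal F$ as $T(z_t)\cdots T(z_1)$, where $z_i$ has the word $v_i$. Associate with $T$ the loop
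\[
w=p_{-k}\dots p_{-1}\,.\,\underbrace{P^nv_1P^nv_2\cdots P^nv_tP^n}_{\ell(w)\text{ symbols}}\,P^n,
\]
and let $W$ be the set of these loops. Apply Lemma \ref{lem:passage}, with $M_n=M=\id$, to each of the $t+1$ runs. The first run has $S=\id$ and the last has $U=\id$. We find that $A_w(y)\to T$ as $n\to\infty$, uniformly in $y\in[w]$. Moreover, all products over subintervals of $[0,\ell(w))$ are bounded independently of $n$ and $y$.

Condition (S1) follows for large $n$, since $\ell(w)\to\infty$. For $x,y$ as in (S3), telescoping gives
\[
\|A_w(x)-A_w(y)\|\le\mathrm{const}\sum_{i<\ell(w)}\theta^{\ell(w)+k+m-i}\le\mathrm{const}\cdot\theta^{k+m}.
\]
So (S3) also holds for large $n$.

For (S2), let $\rho(g)\ge4$ and write $g=o_1e^Xo_2$, with $o_1,o_2$ orthogonal and $X$ diagonal and traceless. The matrix $b=o_1e^{-4X/\rho(g)}o_1^{-1}$ satisfies $\rho(b)=4$ and $\rho(bg)=\rho(g)-4$. Take $T\in\mathcal F$ for this $b$, and its loop $w$. Once $n$ is so large that $\rho(A_w(y)T^{-1})<1/2$ for all the loops, we get $\rho(A_w(y)g)\le\rho(g)-3$.
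\end{proof}

Theorem \ref{thm:B} follows from Propositions \ref{prop:dense} and \ref{prop:system}.

\section{The Entropy of Bounded Orbits}\label{sec:entropy}

Let $\cG_n(A,\varepsilon)$ be the set of words $x_0\dots x_{n-1}$ of those points $x$ for which $\rho(A_i(x))\le\varepsilon n$ for all $0\le i\le n$. Put
\[
E(A,\varepsilon)=\limsup_{n\to\infty}\tfrac1n\log\#\cG_n(A,\varepsilon).
\]
We show that such words can be strung together into bounded orbits, at a cost in time proportional to $\varepsilon$.

\begin{proposition}\label{prop:key}
Let $A$ have a steering system, let $L=\max_{w\in W}\ell(w)$, and let $\Delta>\max_x\rho(A(x))$. There is a constant $C$, depending only on $\alpha,\Delta,\Gamma,L$, with the following property. If $\varepsilon>0$ and
\[
\gamma<\frac{E(A,\varepsilon)}{1+C\varepsilon},
\]
then for some $\kappa$ we have $\htop(\bB(\tA,\kappa))\ge\gamma$ for all $\tA$ in a $\cC^\alpha$-neighbourhood of $A$. Furthermore, $\sup_{n,x}\rho(A_n(x))=\infty$.
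\end{proposition}

\begin{proof}
Fix a $\cC^\alpha$-neighbourhood of $A$ and a constant $H$ such that every $\tA$ in it has the same steering system and satisfies $\rho(\tA)<\Delta$ and $\omega(\tA(x),\tA(y))\le H\dist(x,y)^\alpha$. The constant $H$ will affect only how large $n$ must be.

\emph{Step 1: slow words are slow in every context.} Put
\[
\beta=\log(1/\theta),\qquad C_1=3+6\Delta/\beta,\qquad m=\lceil3\varepsilon n/\beta\rceil.
\]
Let $x$ be as in the definition of $\cG_n(A,\varepsilon)$, and let $y_0\dots y_{n-1}=x_0\dots x_{n-1}$. Products of $A$ along $x$ over subintervals of $[0,n)$ have $\rho\le2\varepsilon n$. For $m\le i\le n-m$, inequality \eqref{eq:right} gives
\[
\rho\big(A_{i-m}(\sigma^mx)^{-1}A_{i-m}(\sigma^my)\big)\le e^{2\varepsilon n}\,\frac{2H\theta^m}{1-\theta}\le1
\]
when $n$ is large. Bounding the remaining factors by $\Delta$, we get $\rho(A_i(y))\le2\varepsilon n+1+2m\Delta$ for all $0\le i\le n$; this is trivial if $2m>n$. So for large $n$, after shrinking the neighbourhood in a way that depends on $n$,
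\begin{equation}\label{eq:slow}
\rho(\tA_i(y))\le C_1\varepsilon n\qquad\text{if }0\le i\le n\text{ and }y_0\dots y_{n-1}\in\cG_n(A,\varepsilon).
\end{equation}

\emph{Step 2: dependence on the future.} Fix $\tA$. We build sequences from left to right. A \emph{stage} consists of a time $t\ge0$, an admissible sequence indexed by $(-\infty,t+k]$ that ends with the marker, and a subdivision of $[0,t)$ into consecutive pieces. Each piece is either a single step or the time interval of a loop of $W$.

Let $Y\subset\Sigma$ be the set of extensions of this sequence. Let $t_i$ be the right endpoint of the $i$-th piece. Put $\beta_i=H$ for a single step and $\beta_i=e^{-\Gamma}/4$ for a loop. Define
\[
D=\sup_{x\in Y}\ e^\Gamma\sum_i\beta_i\,e^{\rho(\tA_{t-t_i}(\sigma^{t_i}x))}\,\theta^{t-t_i}.
\]
For $x,y\in Y$, the two products over the $i$-th piece satisfy $\omega\le\beta_i\theta^{t-t_i}$, by (S3) or by the H\"older bound. So \eqref{eq:left} gives
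\begin{equation}\label{eq:future}
\rho\big(b\,\tA_t(y)\tA_t(x)^{-1}b^{-1}\big)\le D\qquad\text{for }x,y\in Y\text{ and }\rho(b)\le\Gamma.
\end{equation}
If we append a loop of $W$, then by (S1) the new value $D'$ satisfies
\begin{equation}\label{eq:loop}
D'\le D/2+1/4.
\end{equation}
If we append a stretch of single steps on which all subproducts have $\rho\le\Lambda$, then
\begin{equation}\label{eq:stretch}
D'\le e^\Lambda(D+H'),\qquad H':=e^\Gamma H/(1-\theta).
\end{equation}

\emph{Step 3: steering.} Fix $g_0\in G$ and put $\Phi=\sup_{y\in Y}\rho(\tA_t(y)g_0)$. We claim that if $D\le1$ and $\Phi>R+1$, then appending a suitable loop lowers $\Phi$ by at least $1$ and keeps $D\le1$.

Pick $x\in Y$ and let $g=\tA_t(x)g_0$. By \eqref{eq:future}, $\rho(g)\ge\Phi-1>R$. Append the loop $w$ that (S2) provides for $g$. For an extension $y$ of the new stage, put $b=\tA_w(\sigma^ty)$. Then
\[
\tA_{t+\ell(w)}(y)g_0=\big(b\,\tA_t(y)\tA_t(x)^{-1}b^{-1}\big)\,bg,
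\]
and this matrix has $\rho\le1+\rho(g)-2\le\Phi-1$. Together with \eqref{eq:loop}, this proves the claim.

A stage with $t=0$ has $D=0$. Starting there and iterating the claim, we find $t,y$ with $\rho(\tA_t(y))\ge\rho(g_0)-R-1$. As $g_0$ is arbitrary, this proves the last assertion of the proposition. From now on $g_0=\id$.

\emph{Step 4: a cycle.} Call a stage \emph{good} if $D\le1$ and $\Phi\le R+1$. Stages with $t=0$ are good. Choose $\cG\subset\cG_n(A,\varepsilon)$ consisting of words with a common first letter and a common last letter, with $\#\cG\ge\#\cG_n(A,\varepsilon)/(\#\mathcal A)^2$. Given a good stage and any $u\in\cG$, we do the following.

First append, as single steps, a connecting word, the word $u$, another connecting word, and the marker. The connecting words do not depend on $u$. Time advances by at most $n+c_0$, where $c_0$ depends only on $\Sigma$ and $k$. By \eqref{eq:slow}, all subproducts on this stretch have
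\[
\rho\le\Lambda:=2C_1\varepsilon n+c_0\Delta.
\]
Hence $\Phi\le R+1+\Lambda$, and $D\le e^\Lambda(1+H')$ by \eqref{eq:stretch}.

Next append $\nu=\lceil\log_2(2e^\Lambda(1+H'))\rceil$ arbitrary loops of $W$. By \eqref{eq:loop} we now have $D\le1$, and by (S1) we have $\Phi\le R+1+\Lambda+\nu\Gamma$.

Finally, by Step 3, at most $\Lambda+\nu\Gamma+1$ further loops lead to a good stage.

Since $\nu\le2\Lambda+O(1)$, the cycle takes time at most
\[
n+c_0+L(\nu+\Lambda+\nu\Gamma+1)\le n+2C_1L(3+2\Gamma)\,\varepsilon n+O(1),
\]
where $O(1)$ is independent of $n$ and $\tA$. Put $C=2C_1L(3+2\Gamma)+1$. For large $n$, the duration is at most $n_*=\lfloor(1+C\varepsilon)n\rfloor$. We fix such an $n$ for which, in addition, $\log\#\cG\ge\gamma n_*$. This is possible by the choice of $\gamma$.

\emph{Step 5: counting.} Starting from a fixed stage with $t=0$, perform infinitely many cycles. Each sequence of words of $\cG$ gives a point $y$ with
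\[
\rho(\tA_i(y))\le\varrho:=R+1+n_*\Delta\qquad\text{for all }i\ge0.
\]
These points lie in the compact, forward invariant set
\[
Y^+=\{y:\rho(\tA_i(\sigma^{i'}y))\le2\varrho\text{ for all }i,i'\ge0\}.
\]
If two sequences of words first differ in some cycle, then two different words of $\cG$ are placed at the same position. So $Y^+$ carries at least $(\#\cG)^N$ words $y_0\dots y_{Nn_*+k}$ for each $N$, and the entropy of $\sigma$ on $Y^+$ is at least $\gamma$.

Every invariant measure on $Y^+$ is supported in the invariant set $\bigcap_{i\ge0}\sigma^iY^+$, which is contained in $\bB(\tA,e^{2\varrho})$. The variational principle concludes the proof, with $\kappa=e^{2\varrho}$ independent of $\tA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The inequalities $\le$ in \eqref{eq:VP} follow from the variational principle and (F1).

Fix $\varepsilon>0$. Since $\rho(g)\le d\log\|g\|$ on $G$, the set $Z(A)$ is covered by the sets
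\[
Z_N=\{x:\rho(A_n(x))\le\varepsilon n\text{ for all }n\ge N\}.
\]
For large $n$, the word $x_0\dots x_{n-1}$ of every $x\in Z_N$ belongs to $\cG_n(A,\varepsilon)$. So (F1) gives $h_0(A)\le E(A,\varepsilon)$.

Given $\gamma<h_0(A)$, choose $\varepsilon$ with $\gamma<h_0(A)/(1+C\varepsilon)$. Proposition \ref{prop:key} provides $\kappa$ and the lower bound in \eqref{eq:NRR} near $A$. In particular, \eqref{eq:VP} holds.

By the last assertion of Proposition \ref{prop:key}, there are $x,i$ with $\rho(A_i(x))>2\log\kappa$. This inequality persists on a fixed cylinder around $x$, for all $\tA$ near $A$. Hence $\bB(\tA,\kappa)$ lies in the subshift of points whose orbits avoid this cylinder. By (F2), its entropy $\gamma'$ is less than $\htop(\Sigma)$.

Finally, let $\mu$ be ergodic and $\varepsilon>\lambda(A,\mu)$. The set of $x$ with $\max_{0\le i\le n}\rho(A_i(x))\le\varepsilon n$ has measure tending to $1$. The Shannon--McMillan--Breiman theorem then gives $E(A,\varepsilon)\ge h(\mu)$. So Proposition \ref{prop:key} implies \eqref{eq:quant}, with the same constant $C$. Taking any $\mu$ of positive entropy shows that $h_0(A)>0$.
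\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

We begin with two density statements for $\cE$, both of a classical nature.

\begin{lemma}\label{lem:C0}
The set $\cE$ is $\cC^0$-open, and its closure is the set of non-dominated cocycles.
\end{lemma}

\begin{proof}
Being $j$-elliptic is an open condition, and it excludes a dominated splitting with $\dim E=j$. Domination is also open. It remains to approximate a non-dominated $A$ by elements of $\cE$.

Take periodic orbits converging to $\Sigma$ in the Hausdorff metric; their periods tend to infinity. Fix $\varepsilon>0$. By (F3), only finitely many of them are dominated with the constant $N$ of (F4). So on $d-1$ distinct orbits we can perturb $A$ as in (F4). We rescale the perturbed matrices to have determinant $1$, and extend the perturbation to small clopen neighbourhoods of the points involved.

Each of these return matrices is now triangularizable with diagonal entries $\pm1$. We may assume that the first two entries are equal; for $d=2$ this follows from the determinant. A small change of the upper left $2\times2$ block makes its eigenvalues non-real. For the $j$-th orbit, we then move the other diagonal entries slightly, so that $j-1$ of them have larger modulus than this pair and the rest have smaller modulus. After rescaling to determinant $1$, this orbit is $j$-elliptic.
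\end{proof}

The next lemma is a form of Avila's monotonicity argument in \cite{ABY}; compare \cite{Go}. Let $R_t$ denote the rotation by the angle $t$.

\begin{lemma}\label{lem:two}
Let $d=2$ and $\varepsilon>0$. If the return matrices of all periodic points of $R_tA$ are hyperbolic for all $|t|\le\varepsilon$, then $A$ is dominated.
\end{lemma}

\begin{proof}
Let $\phi_x$ be the action of $A(x)$ on the projective line $\R/\pi\Z$, and choose $c$ with $c^{-1}\le\phi_x'\le c$. For periodic $x$, let $u_t(x)\ne s_t(x)$ be the unstable and stable directions of $R_tA$. They are smooth in $t$, and both satisfy $v_t(\sigma x)=\phi_x(v_t(x))+t$.

Differentiating gives $\dot v(\sigma x)=1+\phi_x'(v)\,\dot v(x)$. The product of the derivatives $\phi'$ around the orbit is less than $1$ at $u$ and greater than $1$ at $s$. Solving backwards for $u$ and forwards for $s$, we get $\dot u\ge1$ and $\dot s\le-1/c$.

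Since $u_t\ne s_t$ throughout, the arc $I(x)=\{u_t(x):|t|\le\varepsilon\}$ has length between $2\varepsilon$ and $\pi-2\varepsilon/c$. Moreover, $\phi_x(I(x))$ is the arc $I(\sigma x)$ shortened by $\varepsilon$ at both ends. So the maps $\phi_x$ contract the Hilbert metrics of these arcs by a uniform factor, and their images have uniformly bounded Hilbert diameter.

Hence the length of $A_n(x)I(x)$ decays exponentially, uniformly in the periodic point $x$. This length is at least $2\varepsilon\|A_n(x)\|^{-2}$. As periodic points are dense, $\|A_n\|$ grows uniformly exponentially on $\Sigma$, and (F3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first sentence is Lemma \ref{lem:C0}. Let $\cO$ be the $\cC^\alpha$-open set of steerable cocycles in $\cE$. Item (ii) is contained in Theorem \ref{thm:C}, and the first half of (i) is Theorem \ref{thm:B}.

Let $d=2$ and let $A\in\cC^\alpha$ be non-dominated. By Lemma \ref{lem:two}, for some arbitrarily small $t$ the cocycle $R_tA$ has a return matrix with trace in $[-2,2]$. A small modification puts the trace in $(-2,2)$. So $A$ is a $\cC^\alpha$-limit of elements of $\cE$, which completes (i).

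We turn to (iii). Fix $0<\gamma<\gamma_1<\htop(\Sigma)$. By Lemma \ref{lem:C0} and Proposition \ref{prop:dense}, it suffices to approximate a cocycle $A\in\cE\cap\cC^\alpha$ that has a neutral point $p$ as in that proposition. Let $K_0$ be the union of the chosen elliptic orbits, so that $p\notin K_0$.

We first find a transitive SFT $\Sigma'\subset\Sigma$ with
\[
K_0\subset\Sigma',\qquad p\notin\Sigma',\qquad\htop(\Sigma')>\gamma_1.
\]
By (F2), forbidding a long word of $p$ leaves an SFT of entropy greater than $\gamma_1$. Let $K_1$ be an irreducible component of maximal entropy. Join each orbit of $K_0\setminus K_1$ to a periodic orbit of $K_1$ by one heteroclinic orbit in each direction. The union of $K_0$, $K_1$ and these orbits is compact and does not contain $p$. Its words of a fixed large length define an irreducible SFT $\Sigma'$, as required. Let $\mu$ be the measure of maximal entropy of $\Sigma'$. It is ergodic, with support $\Sigma'$.

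By Proposition \ref{prop:system}, $A$ has a steering system whose marker cylinder is disjoint from $\Sigma'$. Every point of $\Omega$ has an iterate in this cylinder, so $\Omega\cap\Sigma'=\emptyset$. Let $C$ be the constant of Proposition \ref{prop:key} for this system and $\Delta=1+\max\rho(A)$. Choose $\varepsilon>0$ with $\gamma_1/(1+C\varepsilon)>\gamma$.

Cocycles over $\Sigma'$ that are $\cC^0$-close to $A|_{\Sigma'}$ have elliptic points of every index, so they are not dominated. By (F5) and (F3), some of them, arbitrarily close to $A|_{\Sigma'}$, have $\lambda(\cdot,\mu)=0$. The function $\lambda(\cdot,\mu)$ is upper semicontinuous. Hence there is a locally constant $A'$, arbitrarily close to $A$ on $\Sigma'$, with $\lambda(A',\mu)<\varepsilon$.

Extend $A'$ as a locally constant map to a small clopen neighbourhood of $\Sigma'$ disjoint from $\Omega$, and let it equal $A$ elsewhere. The resulting cocycle $\hat A$ is $\alpha$-H\"older, is $\cC^0$-close to $A$, and belongs to $\cE$. It has the same steering system and the same $\Delta$, hence the same constant $C$. By \eqref{eq:quant},
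\[
h_0(\hat A)\ge\frac{h(\mu)}{1+C\varepsilon}>\gamma.\qedhere
\]
\end{proof}

\section{Further Comments and Questions}\label{sec:questions}

\subsection{Exceptional cocycles}
Formula \eqref{eq:VP} needs a hypothesis. For a constant non-trivial unipotent matrix, $Z(A)=\Sigma$ and there is no bounded orbit.

Nor can $\cO$ be replaced by $\cE\cap\cC^\alpha$. Over the full $2$-shift, take the one-step cocycle generated by $R_{\pi/3}$ and $\mathrm{diag}(t,1/t)$. It belongs to $\cE$. The rotation permutes the three cones of half-width $\pi/12$ around the directions $0$, $\pi/3$ and $2\pi/3$. For large $t$, the diagonal matrix maps all three into the first, and at least doubles the length of their vectors. So the diagonal matrix occurs boundedly many times along any point of $\bB(A,\kappa)$, and this set has zero entropy for every $\kappa$.

\subsection{The full H\"older dichotomy}
Gourmelon \cite{Go} conjectured that, in every regularity, an open and dense set of cocycles over an SFT have, for each $j$, either a dominated splitting with $\dim E=j$ or a $j$-elliptic point. By Theorem \ref{thm:A}(i), the $\cC^\alpha$ version of this conjecture would imply a positive answer to the following question. For $d=2$ the answer is positive by Theorem \ref{thm:A}.

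\begin{question}
For $d\ge3$, is the union of $\cO$ and the set of dominated cocycles dense in $\cC^\alpha$?
\end{question}

\subsection{Dependence on the cocycle}
Theorem \ref{thm:A}(ii) shows that $h_0$ is lower semicontinuous on $\cO$ in the $\cC^\alpha$ topology. Our upper bound $\gamma'$ depends on $\kappa$, and gives no information on $h_0$ itself.

\begin{question}
Is $h_0$ continuous on $\cO$? Is $h_0(A)<\htop(\Sigma)$ for every $A\in\cO$?
\end{question}

\end{document}
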